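\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}

\newcommand{\Ae}{\mathcal{A}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\lon}{\mskip1mu{:}\mskip1mu}
\newcommand{\ket}[1]{|#1\rangle}

\title{Duality Can Increase the Share Size Exponentially}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct access structures on $n$ participants for which a one-bit
secret can be shared perfectly with $O(\log n)$-bit shares, while every
scheme for the dual structure needs shares of $n^{\Omega(1)}$ bits on
average. It follows that quantum shares can be exponentially shorter than
classical ones.
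\end{abstract}

\section{Introduction}

An \emph{access structure} on a finite set $P$ of participants is an upward
closed family $\Gamma\subseteq 2^P$ with $\varnothing\notin\Gamma$ and
$P\in\Gamma$. Its members are called \emph{qualified}. A \emph{perfect
scheme} for $\Gamma$ assigns to each value of a secret a distribution on
tuples of shares $(X_p)_{p\in P}$. The shares of a qualified set determine
the secret, and the distribution of the shares of any other set does not
depend on it. There are two usual measures of cost. The \emph{share size} of
$\Gamma$ is the least possible length of the longest share when the secret
is one bit. The \emph{information ratio} is the infimum of
$\max_p H(X_p)/H(S)$ over all schemes and all secrets $S$, however long.

The \emph{dual} of $\Gamma$ is
\[
 \Gamma^\perp=\{A\subseteq P: P\setminus A\notin\Gamma\}.
\]
A linear scheme for $\Gamma$ yields one of the same cost for $\Gamma^\perp$
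\cite{JM}. Whether duality preserves the cost of general schemes was a
long-standing problem, see \cite{csirmaz-dual,ABNPP}.

For the information ratio it does not. Kaced \cite{kaced} showed that almost
entropic polymatroids are not closed under duality. From this, Csirmaz
\cite{csirmaz-dual} obtained a gap for almost perfect schemes, and Beimel,
Farr\`as and Moya \cite{BFM} gave one for statistical schemes. Kapre
\cite{kapre} found a structure with perfect information ratio $1$ whose dual
has ratio at least $1926/1925$. Peng \cite{peng} gave an example on nine
participants, and Lasri \cite{lasri} made the gap grow polynomially while
keeping the smaller ratio equal to $1$. (We know these last two preprints
only through the account in \cite{kapre}.)

These statements concern infima, which do not by themselves bound the shares
of any fixed secret. For one-bit secrets, Bogdanov \cite{bogdanov}
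conjectured that dual threshold structures cost exactly the same, and proved
it for threshold $2$. We consider general structures.

\begin{question}\label{q}
How much larger than the share size of $\Gamma$ can the share size of
$\Gamma^\perp$ be?
\end{question}

We show that it can be exponentially larger.

\begin{theorem}[Main Theorem]\label{thm:main}
There are constants $b,c>0$ such that, for every sufficiently large $n$,
some access structure $\Gamma_n$ on $n$ participants has the following
properties.
\begin{enumerate}
\item For every $L\ge1$, $\Gamma_n$ has a perfect scheme for $L$-bit
secrets with shares of at most $L+b\log n$ bits.
\item Every scheme for $\Gamma_n^\perp$ satisfies
\[
 \frac1n\sum_p H(X_p)\ge n^c\,H(S).
\]
This remains true if we only require $H(S|X_A)\le H(S)/4$ for qualified $A$
and $I(S\lon X_A)\le H(S)/4$ for unqualified $A$.
\end{enumerate}
\end{theorem}

For $L=1$ the two share sizes are $O(\log n)$ and at least $n^c$. Letting
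$L\to\infty$ gives a polynomial gap between information ratios, a
consequence that is due to Lasri. The point of Theorem~\ref{thm:main} is
that the gap is already present at one bit, and at every other length, with
$\Gamma_n$ as cheap as Shamir's threshold scheme up to a constant factor.

Section~\ref{sec:prelim} builds one structure whose shares exceed the secret
by only a constant number of bits, and whose dual is not almost ideal.
Section~\ref{sec:main} composes it with itself. Under this composition the
overhead adds up, while the cost of the dual multiplies.

\section{Preliminaries and Properties}\label{sec:prelim}

Logarithms are in base $2$ and juxtaposition of sets denotes union. For a
polymatroid $g$ we write $g(A|W)=g(AW)-g(W)$ and
$I_g(A\lon B|W)=g(A|W)-g(A|BW)$. We drop the subscript when $g$ is clear.

\subsection{Almost entropic polymatroids}

Let $\Ae(V)$ be the closure of the set of functions $A\mapsto H(X_A)$, where
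$(X_v)_{v\in V}$ ranges over tuples of finite random variables. We use three
known facts.

\begin{itemize}
\item[(F1)] $\Ae(V)$ is a closed convex cone \cite{ZY}. It is therefore
stable under conditioning and grouping: if $g\in\Ae(V)$, $W\subseteq V$ and
$\alpha(u)\subseteq V$ for $u\in U$, then $A\mapsto g(\alpha(A)|W)$ is in
$\Ae(U)$. Here $\alpha(A)=\bigcup_{u\in A}\alpha(u)$.
\item[(F2)] If $g\in\Ae(V)$, then its \emph{tight part}
\[
 g^{\mathrm t}(A)=g(A)-\sum_{v\in A}g(v|V\setminus v)
\]
is in $\Ae(V)$ \cite{MC}. Note that
$g^{\mathrm t}(v)=I_g(v\lon V\setminus v)$, and that $g$ and
$g^{\mathrm t}$ give the same value to $I(A\lon B|W)$ when $A,B,W$ are
pairwise disjoint.
\item[(F3)] $\Ae(V)$ is the closed convex cone generated by the entropy
functions of \emph{quasi-uniform} tuples, those whose marginals are all
uniform on their supports \cite{CY}.
\end{itemize}

The only non-Shannon ingredient is the following result, where
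$[5]=\{1,\dots,5\}$.

\begin{theorem}[Kaced \cite{kaced}]\label{thm:kaced}
There is $h\in\Ae([5])$ such that
\[
 h^\perp(A)=h([5]\setminus A)-h([5])+\sum_{i\in A}h(i)
\]
is not in $\Ae([5])$.
\end{theorem}

\begin{definition}
Let $0\notin P$ stand for the secret. A polymatroid $g\in\Ae(P\cup\{0\})$
\emph{realizes $\Gamma$ with error $\varepsilon$} if $g(0)=1$,
$g(0|A)\le\varepsilon$ for $A\in\Gamma$, and $g(0|A)\ge1-\varepsilon$ for
$A\notin\Gamma$. We call $\Gamma$ \emph{almost ideal} if some such $g$ has
error $0$ and $g(p)\le1$ for all $p\in P$. A pair $(A,p)$ is \emph{pivotal}
if $A\notin\Gamma$ and $Ap\in\Gamma$.
\end{definition}

\subsection{A structure with constant overhead}

The use of spanning sets and of Tverberg's theorem in the next proof is due
to Kapre \cite{kapre}, whose estimate gives shares of $(1+o(1))L$ bits. We
obtain $L+O(1)$ by starting from an interior point of the cone and hashing
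it directly. The second part is in the spirit of Brickell and Davenport
\cite{BD}.

\begin{proposition}\label{prop:base}
There are an access structure $\Gamma_*$ and an integer $b$ such that:
\begin{enumerate}
\item for every $L\ge1$, $\Gamma_*$ has a perfect scheme for $L$-bit
secrets with $(L+b)$-bit shares;
\item $\Gamma_*^\perp$ is not almost ideal.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
The cone $\Ae([5])$ has non-empty interior, because the $31$ entropy
functions $A\mapsto\min(1,|A\cap J|)$, $J\neq\varnothing$, are linearly
independent. The condition $h^\perp\notin\Ae([5])$ is open. After scaling,
we may thus take $h$ in Theorem~\ref{thm:kaced} to be integer-valued and
interior to the cone. In particular $h(i)\ge1$ for all $i$.

Take disjoint sets $E_i$ with $|E_i|=h(i)$. Put $E_A=\bigcup_{i\in A}E_i$,
$E=E_{[5]}$ and $R=h([5])$. The formula
\begin{equation}\label{eq:rank}
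 r(U)=\min_{A\subseteq[5]}\bigl(h(A)+|U\setminus E_A|\bigr)
\end{equation}
defines the rank function of a loopless matroid on $E$, with $r(E_A)=h(A)$
\cite{helgason,csirmaz-dual}. Let $\Gamma_*$ be the family of its spanning
sets.

1. A convex set and its closure have the same interior. So by (F3), $h$ is a
finite non-negative combination $\sum_j c_jh_j$ of entropy functions of
quasi-uniform tuples. Given an integer $t\ge 1$, take
$\lfloor c_jt\rfloor$ independent copies of the $j$-th tuple for each $j$.
Together they form a quasi-uniform $5$-tuple. Let $\Omega$ be its support
and $\Omega_A$ the projection of $\Omega$ on $A$. For a constant $C$
independent of $t$,
\[
 2^{th(A)}/C\le|\Omega_A|\le2^{th(A)},
\]
and each element of $\Omega_A$ has $|\Omega|/|\Omega_A|$ extensions in
$\Omega$.

For each $i$ and each $e\in E_i$, choose independently a uniformly random
map $u_e:\Omega_{\{i\}}\to\{0,1\}^t$. To $x\in\Omega$ associate the word
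$w(x)$ whose entry at $e\in E_i$ is $u_e(x_i)$. Say that distinct
$x,y\in\Omega$ \emph{collide} if $w(x)$ and $w(y)$ agree on some basis.

Fix $x$, a basis $B$ and a set $A\subseteq[5]$. At most
$|\Omega|/|\Omega_A|\le C2^{t(R-h(A))}$ tuples $y$ satisfy
$\{i:x_i=y_i\}=A$. We have $|B|=R$ and $|B\cap E_A|\le h(A)$. So for each
such $y$, the words agree on $B$ with probability
\[
 2^{-t|B\setminus E_A|}\le2^{-t(R-h(A))}.
\]
Summing over $A$ and $B$, the expected number of $y$ colliding with $x$ is
at most $D=2^{5+|E|}C$. Fix maps for which the collision graph has average
degree at most $D$. By Tur\'an's theorem it has an independent set of size
at least $|\Omega|/(D+1)$. The words of this set form a code $\mathcal C$
with
\[
 |\mathcal C|\ge\frac{2^{tR}}{C(D+1)},
\]
whose projection on every spanning set is injective.

Let $U$ be non-spanning, and let $A$ attain the minimum in
\eqref{eq:rank}. The projection of $\mathcal C$ on $U$ has at most
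\[
 |\Omega_A|\,2^{t|U\setminus E_A|}\le2^{tr(U)}\le2^{t(R-1)}
\]
elements. So the number $m$ of pairs $(U,a)$, with $U$ non-spanning and $a$
in this projection, is at most $2^{|E|+t(R-1)}$. Represent $w\in\mathcal C$
by the vector in $\mathbb R^m$ whose $(U,a)$ coordinate is $1$ if $w_U=a$
and $0$ otherwise.

Choose $b$ with $2^b\ge2^{|E|+1}C(D+1)$ and set $t=L+b$. Then
$|\mathcal C|\ge2^L(m+1)$. Tverberg's theorem \cite{tverberg} states that a
list of at least $(k-1)(m+1)+1$ points of $\mathbb R^m$ can be split into
$k$ parts whose convex hulls have a common point. Apply it with $k=2^L$. To
share the secret $s$, draw a word from the $s$-th part, with the convex
coefficients of the common point as probabilities, and give its entries to
the participants. The marginal on a non-spanning set is prescribed by the
common point, so it does not depend on $s$. A spanning set identifies the
word, and hence $s$.

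2. The structure $\Gamma_*^\perp$ consists of the dependent sets of the dual
matroid. This matroid has no coloop, and its rank function is
$r^*(U)=|U|-R+r(E\setminus U)$. Since $r^*(E_A)=h^\perp(A)$, (F1) gives
$r^*\notin\Ae(E)$.

Suppose that $g$ witnesses that $\Gamma_*^\perp$ is almost ideal. We show
that $g(U|0)=r^*(U)$ for all $U\subseteq E$, which contradicts (F1). All
matroid terms now refer to $r^*$.

A pivotal pair $(A,e)$ has $I(0\lon e|A)=1$. As $g(e)\le1$, this forces
$g(e|A)=1$ and $g(e|A0)=0$. If $Q$ is a circuit and $e\in Q$, then
$(Q\setminus e,e)$ is pivotal, so $g(e|(Q\setminus e)0)=0$. Hence
$g(U|0)=g(J|0)$ for any maximal independent subset $J$ of $U$. Since $J$ is
unqualified, $g(J|0)=g(J)$.

It remains to check that $g(J)=|J|$. Extend $J$ to a basis $B$ and let
$e\in J$. As $e$ is not a coloop, $B'=(B\setminus e)f$ is a basis for some
$f\notin B$. The pair $(B',e)$ is pivotal, so
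$g(e|J\setminus e)\ge g(e|B')=1$. This holds for every $e\in J$, and the
chain rule concludes.
\end{IEEEproof}

\subsection{Probes}

We now define the quantity that will be multiplied by composition.

\begin{definition}
A \emph{probe} for $\Gamma$ is a random pivotal pair. Let $P',P''$ be
disjoint copies of $P$, and let $(A',p')$ and $(A'',p'')$ be independent
samples of the probe in these copies. Define
\[
 \psi(\Gamma)=\max_g\ \EE I_g(p'\lon p''|A'A''),
\]
where $g$ ranges over the polymatroids of $\Ae(P'P'')$ with $g(v)\le1$ for
every element $v$.
\end{definition}

The maximum exists by compactness and lies in $[0,1]$. Every structure below
comes with a specified probe, which we omit from the notation.

We use the definition in the following form. Let $g\in\Ae(V)$, and let
$\alpha,\beta$ map participants to subsets of $V$ of rank at most $M$. Let
$(A,p)$ and $(B,q)$ be independent samples of the probe, and let
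$W\subseteq V$ be a random set independent of them. By (F1) and scaling,
\begin{equation}\label{eq:use}
 \EE I\bigl(\alpha(p)\lon\beta(q)\,\big|\,\alpha(A)\beta(B)W\bigr)
 \le M\psi(\Gamma).
\end{equation}

\begin{lemma}\label{lem:lessthanone}
If $\Gamma$ is not almost ideal and the probe is uniform on all pivotal
pairs, then $\psi(\Gamma)<1$.
\end{lemma}

\begin{IEEEproof}
Suppose that $g$ attains the value $1$. Each term of the average is at most
$1$, so each equals $1$. Fix one pair $(A'',p'')$, condition $g$ on $A''$,
and rename $p''$ as $0$. This gives $g_0\in\Ae(P\cup\{0\})$, with all
elements of rank at most $1$, such that $I_{g_0}(0\lon p|A)=1$ for every
pivotal pair. Thus $g_0(0|A)=1$ and $g_0(0|Ap)=0$ for every such pair. Every
maximal unqualified set occurs as $A$, and every minimal qualified set
occurs as $Ap$. So $\Gamma$ is almost ideal.
\end{IEEEproof}

We identify access structures with monotone Boolean functions. Primes and
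subscripts on $\Gamma$ in a formula denote copies on disjoint sets of
participants.

\begin{lemma}\label{lem:shares}
If $g$ realizes $\Gamma'\wedge\Gamma''$ with error $1/4$, then
$\psi(\Gamma)\cdot\max_p g(p)\ge1/4$.
\end{lemma}

\begin{IEEEproof}
Sample the probe in both copies and put $W=A'A''$. The sets $Wp'$ and $Wp''$
are unqualified, while $Wp'p''$ is qualified. Therefore
\begin{align*}
 I(p'\lon p''|W0)&=I(p'\lon p''0|W)-I(p'\lon 0|W)\\
 &\ge I(p'\lon 0|Wp'')-I(0\lon Wp')\\
 &\ge(3/4-1/4)-1/4.
\end{align*}
Take expectations and apply \eqref{eq:use}.
\end{IEEEproof}

\section{Main result}\label{sec:main}

Amplification by composition has been used in network coding by Blasiak,
Kleinberg and Lubetzky \cite{BKL}, and was proposed for secret sharing,
under a conjecture, by Khazaei \cite{khazaei}. The difficulty is that the
shares of a substituted structure may be correlated with the other shares in
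ways unrelated to the secret. We control this by inserting the layer
\[
 T_M(\Gamma)=\bigvee_{j=1}^M(\Gamma_j\wedge\Gamma_j'),
\]
to which we apply a telescoping argument of the kind introduced by Csirmaz
\cite{csirmaz-large}.

Write $v_j$ and $v_j'$ for the copies of a participant $v$ in $\Gamma_j$ and
$\Gamma_j'$, and put $\alpha(v)=\{v_1,\dots,v_M\}$ and
$\beta(v)=\{v_1',\dots,v_M'\}$. Draw independently two samples $(A,p)$ and
$(B,q)$ of the probe of $\Gamma$, and a uniform $J\in\{1,\dots,M\}$. Set
\begin{align*}
 N&=\alpha(A)\beta(B), & Y&=\alpha(p),\\
 O&=N\cup\{p_1,\dots,p_{J-1},q_J'\}, & \ell&=p_J.
\end{align*}
The set $O$ satisfies exactly the copies $\Gamma_1,\dots,\Gamma_{J-1}$ and
$\Gamma_J'$, and adding $\ell$ satisfies $\Gamma_J$. So $(O,\ell)$ is
pivotal, and we take it as the probe of $T_M(\Gamma)$.

\begin{lemma}\label{lem:filter}
Consider $K$ disjoint copies of $T_M(\Gamma)$, called blocks, with
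independent probes $(O^1,\ell^1),\dots,(O^K,\ell^K)$. Let $g$ be an almost
entropic polymatroid on their participants, each of rank at most $1$. Then
\[
 \EE I(\ell^1\lon\ell^2\cdots\ell^K|O^1\cdots O^K)
 \le\Bigl(1+\frac{2K}{M}\Bigr)\psi(\Gamma).
\]
\end{lemma}

\begin{IEEEproof}
Write $\psi=\psi(\Gamma)$. First consider a single block, and random sets
$Z,W$ independent of the choices made in it. We claim that
\begin{equation}\label{eq:one}
 \EE I(Z\lon\ell|OW)\le\psi+\frac1M\,\EE I(Z\lon Y|NW).
\end{equation}
Indeed, with $p_{<j}=\{p_1,\dots,p_{j-1}\}$, we have for every $j$
\[
 I(Z\lon p_j|NWp_{<j}q_j')\le I(Z\beta(q)\lon p_j|NWp_{<j}).
\]
By the chain rule, the right-hand sides add up to
\[
 I(Z\beta(q)\lon Y|NW)=I(Z\lon Y|NW)+I(\beta(q)\lon Y|NWZ).
\]
The sets $\alpha(v)$ and $\beta(v)$ have rank at most $M$. So by
\eqref{eq:use}, the last term has expectation at most $M\psi$. Dividing by
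$M$ gives \eqref{eq:one}.

Apply \eqref{eq:one} to block $1$, with $Z=\ell^2\cdots\ell^K$ and
$W=O^2\cdots O^K$, and expand the remaining term by the chain rule. The
quantity in the lemma is then at most
\begin{equation}\label{eq:two}
 \psi+\frac1M\sum_{i=2}^K\EE I(Y^1\lon\ell^i|O^iW_i),
\end{equation}
where $W_i$ consists of $N^1$, the sets $O^a$ with $a\ne1,i$, and the
elements $\ell^a$ with $1<a<i$.

Neither $Y^1$ nor $W_i$ depends on the choices made in block $i$. A second
application of \eqref{eq:one}, now to block $i$, gives
\[
 \EE I(Y^1\lon\ell^i|O^iW_i)\le\psi+\frac1M\,\EE I(Y^1\lon Y^i|N^iW_i).
\]
Here $Y^1=\alpha^1(p^1)$ and $Y^i=\alpha^i(p^i)$. The conditioning set is
the union of $\alpha^1(A^1)$, $\alpha^i(A^i)$ and a set independent of the
two samples $(A^1,p^1)$ and $(A^i,p^i)$. By \eqref{eq:use}, the last
expectation is at most $M\psi$. Each of the $K-1$ summands in
\eqref{eq:two} is thus at most $2\psi$.
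\end{IEEEproof}

Let $\Lambda$ be an access structure on $k$ participants. We write
$\Lambda\circ T_M(\Gamma)$ for the structure obtained by replacing each of
them with its own block $T_M(\Gamma)$. Draw $(U,i)$ from the probe of
$\Lambda$, and independent probes $(O^a,\ell^a)$ in the $k$ blocks. The pair
\[
 \bigl(O^1\cdots O^k\cup\{\ell^a:a\in U\},\ \ell^i\bigr)
\]
is pivotal, and we take it as the probe of the composition.

\begin{proposition}\label{prop:comp}
We have
\[
 \psi(\Lambda\circ T_M(\Gamma))
 \le\Bigl(1+\frac{4k}{M}\Bigr)\psi(\Lambda)\,\psi(\Gamma).
\]
\end{proposition}

\begin{IEEEproof}
Let $g$ attain the maximum on the left. Its ground set consists of two
copies of the composition, hence of $2k$ blocks. For a set $U$ of blocks,
define
\[
 f(U)=\EE g\bigl(\{\ell^a:a\in U\}\,\big|\,O^1\cdots O^{2k}\bigr).
\]
By (F1), $f$ is almost entropic, and by (F2) so is $f^{\mathrm t}$.
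Lemma~\ref{lem:filter} with $K=2k$ shows that every block $a$ satisfies
\[
 f^{\mathrm t}(a)\le(1+4k/M)\,\psi(\Gamma).
\]
Let $(U',i')$ and $(U'',i'')$ be the samples of the probe of $\Lambda$ in
the two copies. They are independent of the choices made in the blocks.
Hence the left-hand side equals
\[
 \EE I_f(i'\lon i''|U'U'')=\EE I_{f^{\mathrm t}}(i'\lon i''|U'U''),
\]
and \eqref{eq:use}, applied to $\Lambda$ and $f^{\mathrm t}$, gives the
bound.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda=\Gamma_*^\perp$, with the uniform probe, and let $k$ be its
number of participants. By Proposition~\ref{prop:base} and
Lemma~\ref{lem:lessthanone}, $\psi(\Lambda)<1$. Fix $M$ and $0<\gamma<1$
with $(1+4k/M)\psi(\Lambda)\le\gamma$.

Let $F_0$ be the structure with a single participant, and put
$F_{d+1}=\Lambda\circ T_M(F_d)$. Then $F_d$ has $(2kM)^d$ participants, and
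$\psi(F_d)\le\gamma^d$ by Proposition~\ref{prop:comp}. Given $n$, take the
largest $d$ with $4(2kM)^d\le n$. The structure $G=F_d'\wedge F_d''$ has at
most $n/2$ participants.

Consider the vectors $(g(p))_p$, where $g$ realizes $G$ with error $1/4$.
They form a convex set. By Lemma~\ref{lem:shares}, this set is disjoint from
$\{x:x_p<\gamma^{-d}/4\text{ for all }p\}$. A separating hyperplane gives a
probability vector $(w_p)$ such that every such $g$ satisfies
\begin{equation}\label{eq:weights}
 \sum_p w_p\,g(p)\ge\gamma^{-d}/4.
\end{equation}
Choose integers $m_p>nw_p/2$ with sum $n$, which is possible because $G$ has
at most $n/2$ participants. Replace each participant $p$ of $G$ by the
disjunction of $m_p$ new participants. Call the result $\Delta_n$, and
define $\Gamma_n=\Delta_n^\perp$, so that $\Gamma_n^\perp=\Delta_n$.

1. The structure $\Delta_n$ is computed by a read-once formula with gates
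$\wedge$, $\vee$ and $\Lambda$. Its dual $\Gamma_n$ is computed by the same
formula, with $\wedge$ and $\vee$ exchanged and $\Lambda$ replaced by
$\Gamma_*$. Share the secret along this formula from the root to the leaves,
with fresh randomness at every gate, as in \cite{BL}. A $\vee$ gate copies
the string it receives, and a $\wedge$ gate shares it additively. A
$\Gamma_*$ gate uses Proposition~\ref{prop:base}. The resulting scheme is
perfect. Only $\Gamma_*$ gates increase the length, each by $b$ bits, and
every path from the root to a leaf meets $d\le\log n$ of them. So the shares
have at most $L+b\log n$ bits.

2. Let $g$ realize $\Delta_n$ with error $1/4$. For each $p$, keep only a
participant of least rank among its $m_p$ replacements. The restriction of
$g$ realizes $G$ with error $1/4$, so \eqref{eq:weights} gives
\begin{equation}\label{eq:final}
 \frac1n\sum_v g(v)\ge\frac{\gamma^{-d}}{8}\ge n^c.
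\end{equation}
The last inequality holds for all large $n$ once we fix
$0<c<\log(1/\gamma)/\log(2kM)$. Finally, apply \eqref{eq:final} to the
entropy function of the scheme, divided by $H(S)$.
\end{IEEEproof}

Quantum states can realize the dual at no extra cost in length, provided
that a common quantum register is available. The argument below is the usual
change to a conjugate basis. Related uses of it appear in Renes's duality of
channels \cite{renes} and in quantum conditional disclosure of secrets
\cite{asadi}.

\begin{corollary}
For all large $n$ there is an access structure on $2n$ participants for
which one classical bit can be shared perfectly with shares of $O(\log n)$
qubits, while every perfect classical scheme has shares of average length at
least $n^c/2$.
\end{corollary}

\begin{IEEEproof}
Add $n$ helpers to the set $P$ of participants of $\Gamma_n^\perp$. A
coalition is qualified if it contains all the helpers and a set of
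$\Gamma_n^\perp$. Given a classical scheme, condition its normalized entropy
function on the shares of the helpers. The result realizes $\Gamma_n^\perp$
with error $0$, so \eqref{eq:final} gives the lower bound.

For the upper bound, let $\mu_0,\mu_1$ be the two distributions of the
one-bit scheme for $\Gamma_n$, with shares in $\{0,1\}^m$ and
$m=O(\log n)$. The vectors $\ket{\xi_s}=\sum_x\sqrt{\mu_s(x)}\ket x$ are
orthonormal. Put
\[
 \ket{\varphi_t}=\bigl(\ket{\xi_0}+(-1)^t\ket{\xi_1}\bigr)/\sqrt2 .
\]
Give each helper a uniform bit, and let $t$ be the sum modulo $2$ of these
bits and the secret. Give each $p\in P$ a uniform string
$z_p\in\{0,1\}^m$. Prepare $\ket{\varphi_t}$, apply the map
$\ket x\mapsto(-1)^{z\cdot x}\ket x$, and give one of the $n$ registers to
each helper.

A coalition that misses a helper learns nothing, since $t$ is masked by the
missing bit. Consider now all the helpers together with $A\subseteq P$, and
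let $B=P\setminus A$. They can undo the phases $z_A$. Averaging over $z_B$,
their state is
\[
 \sum_y\Pi_y\ket{\varphi_t}\langle\varphi_t|\Pi_y,
\]
where $\Pi_y$ projects on $x_B=y$. If $B\in\Gamma_n$, at most one of
$\Pi_y\ket{\xi_0}$ and $\Pi_y\ket{\xi_1}$ is non-zero, so the state does not
depend on $t$. If $B\notin\Gamma_n$, these two vectors are orthogonal and
have the same norm. Then $\Pi_y\ket{\varphi_0}$ and $\Pi_y\ket{\varphi_1}$
are orthogonal for every $y$, and $t$ can be recovered with certainty. The
second case occurs exactly when $A\in\Gamma_n^\perp$.
\end{IEEEproof}

\section{Discussion}

Theorem~\ref{thm:main} rules out any subexponential bound on the share size
of $\Gamma^\perp$ in terms of the share size of $\Gamma$ alone. It does not
rule out a bound that also allows a polynomial factor in the number of
participants. In particular, we do not settle whether a structure with
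polynomial share size can have a dual with superpolynomial share size. Our
exponent $c$ comes from a compactness argument, and we have not estimated
it. Bogdanov's conjecture on threshold structures is unaffected.

The lower bound uses nothing about $\Gamma_*^\perp$ except that it is not
almost ideal. Hence, for every structure that is not almost ideal, some
read-once formulas over it, $\wedge$ and $\vee$ have polynomial information
ratio. The logarithmic term in the upper bound comes only from the constant
$b$ of Proposition~\ref{prop:base}. Starting from a structure with $b=0$ for
some secret length, the same proof would separate constant share size from
polynomial share size.

\end{document}
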